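\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\G}{\Gamma}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\medskip}

\numberwithin{equation}{section}

\begin{document}
\title{{\Large Graphs that are strongly walk-regular for length five only}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Van Dam and Omidi asked whether a graph can be strongly
$\ell$-walk-regular for exactly one $\ell$ other than $3$. We show that it can,
by constructing infinitely many such graphs for $\ell=5$. They have four distinct
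eigenvalues, and the three nontrivial ones occur in infinitely many different
ratios. We also show that $3$ and $5$ are the only lengths for which infinitely
many ratios occur. The graphs come from a general existence theorem for regular
graphs with prescribed eigenvalues. This theorem implies that every finite set of
at least three rational numbers, containing a positive and a negative one, is
proportional to the set of nontrivial eigenvalues of a connected regular graph.
For graphs with integer eigenvalues, the question for any given $\ell$ is
therefore equivalent to a Diophantine one. Whether there is any example with odd
$\ell\geq 7$ remains open.
\end{abstract}

\section{Introduction}

In a strongly regular graph, the number of walks of any given length between two
vertices is determined by whether these vertices are equal, adjacent, or
nonadjacent. Van Dam and Omidi \cite{DO} called a graph {\em strongly
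$\ell$-walk-regular} if this is so for one given length $\ell>1$. They classified
these graphs apart from one class, the connected regular graphs with four distinct
eigenvalues $k>\theta_1>\theta_2>\theta_3$. The graphs in the other classes have
the property for all odd $\ell$, whereas a graph with four eigenvalues has it
either for all odd $\ell$ or for at most one $\ell$. They found examples where
this single length is $3$, and asked whether it can be anything else.

Later constructions have used three-weight codes; see Shi and Sol\'e \cite{SS}.
The closest work on the question itself is by Kiermaier, Kurz, Sol\'e, Stoll, and
Wassermann \cite{KKSSW}. They proved that for $\ell=5$ and $\ell=7$ the equation
that $\theta_1,\theta_2,\theta_3$ must satisfy has only the obvious rational
solutions, and they conjectured the same for all odd $\ell\geq 9$. Irrational
solutions for $\ell=5$ were noticed in \cite{DO}, and Bremner and Ulas \cite{BU}
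parametrized the corresponding factorizations of trinomials. To our knowledge, no
graph with such eigenvalues has been found.

In this paper, we will show that such graphs exist, and that they realize
infinitely many ratios $(\theta_1:\theta_2:\theta_3)$ (Theorem \ref{thm:five}).
For example, for infinitely many integers $t$ there is a regular graph on $225t^2$
vertices with distinct eigenvalues
\begin{equation}\label{eq:example}
6t(15t-1),\qquad 2t(1+\sqrt{14}),\qquad 2t(1-\sqrt{14}),\qquad -6t,
\end{equation}
and this graph is strongly $\ell$-walk-regular for $\ell=5$ only. In Section
\ref{sec:long} we will show that for every $\ell$ one of the $\theta_i$ has to be
an integer. From this we deduce that infinitely many ratios occur if and only if
$\ell$ is $3$ or $5$ (Theorem \ref{thm:ratios}).

Most of the work goes into Theorem \ref{thm:main}, which produces regular graphs
whose whole set of nontrivial eigenvalues is prescribed up to a factor. A single
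eigenvalue can be any totally real algebraic integer, even in a tree (see Salez
\cite{Salez}); the difficulty here is to avoid all other eigenvalues. We build on
the construction of strongly regular graphs from affine designs by Wallis
\cite{Wallis} and Fon-Der-Flaass \cite{FDF}, which was extended by Muzychuk
\cite{Muz} and adapted to divisible design graphs by Kabanov \cite{Kab}. What we
add is a supply of ingredients for this construction with any desired eigenvalues.
The resulting graphs are very large, and we make no attempt to bound their size.

\section{The eigenvalue equation and some basic tools}

The {\em nontrivial} eigenvalues of a connected regular graph are those different
from the valency. Let $h_n(x,y,z)$ be the sum of all monomials of degree $n$ in
$x,y,z$. Thus $h_{\ell-2}(x,y,z)$ is the second divided difference of
$t\mapsto t^{\ell}$ at $x,y,z$. The following is from \cite[Sections 3 and 4]{DO},
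with the equation in the form used in \cite{KKSSW}.

\begin{proposition}\label{prop:DO}
Let $\ell>1$, and let $\G$ be a connected regular graph with four distinct
eigenvalues $k>\theta_1>\theta_2>\theta_3$. Then $\G$ is strongly
$\ell$-walk-regular if and only if
\begin{equation}\label{eq:h}
h_{\ell-2}(\theta_1,\theta_2,\theta_3)=0.
\end{equation}
This requires $\ell$ to be odd. It holds for all odd $\ell$ if
$\theta_2=\theta_1+\theta_3=0$, and for at most one $\ell$ otherwise.
\end{proposition}

Our construction uses three known existence results. We call the order of a
Hadamard matrix a {\em Hadamard order}; products of Hadamard orders are again
Hadamard orders.

\begin{proposition}\label{prop:tools}\
\begin{enumerate}
\item[(i)] {\em \cite{Seberry,MX}} For every positive integer $n$, the number
$2^tn$ is a Hadamard order for all large $t$. If $n$ is odd, then $4n^4$ is a
Hadamard order.
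\item[(ii)] {\em \cite{BT}} Every graph is an induced subgraph of all
sufficiently large Paley graphs (of prime power order).
\item[(iii)] {\em \cite{BKLO}} Let $G$ be a regular graph with valency $\rho>0$.
There is an $\epsilon>0$ such that the following holds for all large $n$. If
$\Delta$ is a regular graph on $n$ vertices whose valency is at least
$(1-\epsilon)n$ and divisible by $\rho$, and whose number of edges is divisible by
that of $G$, then the edges of $\Delta$ can be partitioned into copies of $G$.
\end{enumerate}
\end{proposition}

We also need the standard signing of the hypercube (see \cite{Huang}, for
example). Start with $W_0=[0]$ and put
\[
W_n=W(x_1,\dots,x_n)=\begin{bmatrix} W_{n-1} & x_nI\\ x_nI & -W_{n-1}\end{bmatrix}.
\]
This matrix is symmetric, it has zero diagonal and entries $0,\pm x_i$, and
$W_n^2=(x_1^2+\dots+x_n^2)I$.

Finally, we will often partition the vertices of a graph into {\em cells}, and
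want at most one edge between any two cells. This can be arranged by taking many
copies of the graph.

\begin{lemma}\label{lem:spread}
Let the vertices of a graph be partitioned into cells. Suppose that some vertices
are {\em pinned}, and that no vertex has two pinned neighbors in one cell. There
is an integer-valued function $\phi$ on the vertices, vanishing on the pinned
ones, such that the following holds for all large $L$. Take copies of the graph
indexed by $i\in\mathbb{Z}_L$, and put the $i$th copy of a vertex $x$ from cell
$C$ into the new cell $(C,i+\phi(x))$. Call the second coordinate of a new cell
its {\em level}. Then every edge with an unpinned end joins two cells on different
levels, and is the only edge between these cells.
\end{lemma}

\pf Let $\phi$ assign distinct powers of $3$ to the unpinned vertices, and let
$L>2\max\phi$. A copy of an edge from $x$ to $y$ changes the level by
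$\phi(y)-\phi(x)$. If $x$ or $y$ is unpinned, then this is nonzero modulo $L$ and
determines both $\phi(x)$ and $\phi(y)$. So the two cells determine the unpinned
ends, and by assumption also a pinned end. Their levels then determine the copy.
\epf

Note that the new cell $(C,i)$ contains exactly one copy of each vertex of $C$.

\section{Matrices with prescribed eigenvalues}

In this section and the next, we fix a rational number $\alpha$ with $0<\alpha<1$
whose denominator is a power of an odd prime $p$, and put $\beta=\alpha(1-\alpha)$.
We also fix a rational symmetric $N\times N$ matrix $X$ with
\[
\tr X=0 \quad\text{and}\quad \tr X^2=N\beta,
\]
and let $\Theta$ be its set of eigenvalues. Our aim is to turn $X$ into a matrix
of the form $A-\alpha J$, where $A$ is an adjacency matrix and $J$ is the all-ones
matrix.

Let $q$ be an even power of $p$ such that $\alpha q$ is an integer, and let
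$F=\mathbb{F}_q$. Let $\RR$ be the ring of real functions on $F$ under additive
convolution, modulo the constant functions, with involution $f^*(x)=f(-x)$. For a
nontrivial additive character $\psi$, the map $f\mapsto\psi(f)=\sum_xf(x)\psi(x)$
is a homomorphism from $\RR$ to $\mathbb{C}$ that turns the involution into
complex conjugation. Together these maps separate the elements of $\RR$. The {\em
eigenvalues} of a Hermitian matrix $Y$ over $\RR$ are those of all the matrices
$\psi(Y)$. The {\em graph} of $Y$ has an edge wherever $Y$ has a nonzero
off-diagonal entry.

We write $[x]$ for the class of the indicator function of $x\in F$, and identify
the real numbers with the multiples of $[0]$. An {\em $\alpha$-set} is a subset
$T$ of $F$ of size $\alpha q$, or the class in $\RR$ of its indicator function
$1_T$. The product of an $\alpha$-set and an element $[x]$ is an $\alpha$-set.

A {\em model of scale} $c>0$ is a Hermitian matrix $Y$ over $\RR$ with zero
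diagonal and set of eigenvalues $c\Theta$, such that all diagonal entries of $Y^2$
equal $c^2\beta$. It is a {\em signed model} if its entries are $0,\pm1$, and an
{\em $\alpha$-model} if its nonzero entries are $\alpha$-sets. For an $\alpha$-set
$T$, the average of $|\psi(1_T)|^2$ over the nontrivial characters is
$q^2\beta/(q-1)$, by Parseval's identity. Hence, if each entry $Y_{xy}$ of a model
of scale $qu$ is a real number $\mu_{xy}$ times an $\alpha$-set, then
\begin{equation}\label{eq:degree}
\sum_y\mu_{xy}^2=(q-1)u^2 \quad\text{for every } x.
\end{equation}

\begin{lemma}\label{lem:rational}
There is a model of scale $1$ with rational entries.
\end{lemma}

\pf After replacing $X$ by a direct sum of copies, we have a Hadamard matrix $H$
of order $N$. Index $X$ by $\mathbb{Z}_N$, and let $X'$ have entry $X_{xy}$ in
position $((i,x),(j,y))$ if $i-x=j-y$, and $0$ otherwise. This is a direct sum of
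$N$ copies of $X$. For each $i$, the $(i,i)$-blocks of $X'$ and $X'^2$ are
diagonal matrices with traces $0$ and $N\beta$. So
$\frac1N(I\otimes H)X'(I\otimes H)^{\top}$ is as required. \epf

New models are obtained as follows. Take a proper coloring $\gamma$ of the graph
of a model $Y$, and for each color $a$ a unitary matrix $U_a$ over $\RR$, all of
the same order. We call the matrix with blocks
$Y_{xy}U_{\gamma(x)}U_{\gamma(y)}^*$ a {\em lift} of $Y$. It is conjugate to
$Y\otimes I$ by a block diagonal unitary matrix, so it is a model of the same
scale. Every proper coloring of the graph of $Y$ induces one of the graph of the
lift.

The next lemma provides lifts that adjust the sizes and signs of the entries. The
use of quadratic forms and character sums in part (iii) is in the spirit of De
Launey and Dawson's construction of generalized Hadamard matrices \cite{LD}.

\begin{lemma}\label{lem:link}
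Let $C$ be a finite set of colors. For distinct $a,b\in C$, let
$\lambda_{ab}=\lambda_{ba}$ be a positive rational number and let
$\epsilon_{ab}=\epsilon_{ba}=\pm1$. For each of the following properties, there
are unitary matrices $U_a$ $(a\in C)$ that have it for all $a\neq b$.
\begin{enumerate}
\item[(i)] The nonzero entries of $sU_aU_b^*$ are $\pm1$, where $s$ is any given
positive integer.
\item[(ii)] The nonzero entries of $cU_aU_b^*$ are $\pm\lambda_{ab}$, for some
rational constant $c>0$.
\item[(iii)] All entries of $q^eU_aU_b^*$ have the form $\epsilon_{ab}[x]$, where
$e$ is any given sufficiently large integer.
\item[(iv)] The nonzero entries of $cU_aU_b^*$ have the form $\lambda_{ab}[x]$,
for some rational constant $c>0$. Moreover, their positions form a disjoint union
of complete bipartite graphs $K_{m,m}$ with a common $m=m_{ab}$.
\end{enumerate}
\end{lemma}

\pf (i) Take a tensor product with one factor for each color. Let $U_a$ act as
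$W(1,\dots,1)/\sqrt{s}$ (with $s$ ones) on factor $a$, and trivially on the other
factors.

(ii) After multiplying the $\lambda_{ab}$ by a common factor, we may assume that
they are Hadamard orders. Fix a pair $\{a,b\}$ and a Hadamard matrix $H$ of order
$\lambda_{ab}$. Partition $C$ into this pair and singletons, and take one tensor
factor for each part. For $x\in C$, let $V_x$ act as $H/\sqrt{\lambda_{ab}}$ on
the factor of the part containing $x$. Then $V_aV_b^{\top}=I$, whereas for every
other pair $\{x,y\}$ the nonzero entries of $V_xV_y^{\top}$ are
$\pm1/\lambda_{ab}$. Let $U_x$ be the tensor product of these matrices $V_x$ over
all pairs $\{a,b\}$, and let $c$ be the product of the $\lambda_{ab}$.

(iii) Let $E$ be the extension of $F$ of degree $2e$, with trace $\Tr:E\to F$ and
quadratic character $\eta$. For $t\in E$, the matrix
$U(t)=q^{-e}\big([\Tr(tx^2+yx)]\big)_{y,x\in E}$ is unitary. If $t\neq t'$, then
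completing the square shows that every entry of $U(t)U(t')^*$ has the form
\[
q^{-2e}[z]\sum_{x\in E}[\Tr((t-t')x^2)].
\]
A fixed nontrivial character $\psi$ maps the sum to $\eta(t-t')g$, where
$g=\pm q^e$ is the quadratic Gauss sum of $\psi\circ\Tr$. Changing $\psi$ amounts
to multiplying $t-t'$ by a nonzero element of $F$, which is a square in $E$. So
the sum equals $\eta(t-t')g$ in $\RR$. By Proposition \ref{prop:tools}(ii), for
large $e$ we can choose distinct $t_a$ with $\eta(t_a-t_b)g=\epsilon_{ab}q^e$. Put
$U_a=U(t_a)$.

(iv) Take the matrices $U_a$ from (ii). Apply (iii) to the colors $(a,i)$, where
$i$ is a row of $U_a$, prescribing the sign of $(U_aU_b^*)_{ij}$ for the pair
$(a,i),(b,j)$ whenever $a\neq b$ and this entry is nonzero. This gives matrices
$V_{a,i}$, and we put $U'_a=\diag_i(V_{a,i})(U_a\otimes I)$. The blocks of
$U'_a(U'_b)^*$ are $(U_aU_b^*)_{ij}V_{a,i}V_{b,j}^*$, so the entries are as
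required. So are their positions, because $U_aU_b^*$ is a multiple of a tensor
product of Hadamard and identity matrices. \epf

\begin{proposition}\label{prop:models}\
\begin{enumerate}
\item[(i)] There is a signed model of rational scale. If there is a signed model
of scale $c$, then there is one of scale $cs$ for every positive integer $s$.
\item[(ii)] There are a rational $c_0>0$ and an integer $\chi$ such that, for
every positive integer $s$ and all $e$ that are large enough in terms of $s$,
there is an $\alpha$-model of scale $c_0sq^e$ with a $\chi$-colorable graph.
\end{enumerate}
\end{proposition}

\pf In this proof every vertex has its own color. Part (i) follows by lifting a
rational model $Y$ with Lemma \ref{lem:link}(ii), where $\lambda_{xy}=1/|Y_{xy}|$
on the edges, and from Lemma \ref{lem:link}(i).

For (ii), we first construct unitary matrices $V_1$ and $V_2$ whose entries are
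rational multiples of elements $[x]$, such that the entries of $V_1V_2^*$ are
rational multiples of $\alpha$-sets. Let $T_1,\dots,T_n$ list the $q$ translates
of an $\alpha$-set, each repeated $q^2\beta$ times. Then
$\sum_i(1_{T_i}(y)-\alpha)^2=q^3\beta^2$ for all $y\in F$. Because $q$ is a square,
\[
O(y)=q^{-3/2}\beta^{-1}\,W\big(1_{T_1}(y)-\alpha,\dots,1_{T_n}(y)-\alpha\big)
\]
is a rational orthogonal matrix. Put
$V_2=q^{-1/2}\big([xy]\big)_{x,y\in F}\otimes I$ and $V_1=V_2\diag_y(O(y))$. Each
entry in the $(x,x')$-block of $V_1V_2^*$ is a rational multiple of
$\sum_y(1_{T_i}(y)-\alpha)[(x-x')y]$ for some $i$. This sum is $0$ if $x=x'$, and
it is the $\alpha$-set $(x-x')T_i$ otherwise.

Now orient the edges of the rational model $Y$. Let $U_x$ be a tensor product with
one factor for each edge: $V_1$ if $x$ is its tail, $V_2$ if $x$ is its head, and
$I$ otherwise. For an edge from $x$ to $y$, one factor of $U_xU_y^*$ is
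$V_1V_2^*$, and each of the others is $I$, $V_i$, or $V_i^*$. So the entries of
the lift are rational multiples of $\alpha$-sets. Lemma \ref{lem:link}(ii) turns
this lift into a model of some rational scale $c_0$ whose nonzero entries are
$\alpha$-sets up to sign. Let $\chi$ be its order. Lemma \ref{lem:link}(i) now
multiplies the scale by $s$, after which Lemma \ref{lem:link}(iii) removes the
signs and multiplies the scale by $q^e$. \epf

We will also need models in which a few edges are lighter than the rest. It is
essential that the subgraph formed by these edges does not depend on the scale.

\begin{corollary}\label{cor:light}
There are a rational $c_1>0$, a positive integer $\kappa$, and graphs $B^+$ and
$B^-$ with the following properties. The edges of $K_{\kappa,\kappa}$ can be
partitioned into copies of $B^+$, and also into copies of $B^-$. For every
positive integer $s$ and all large enough $e$, there are models $Y^0,Y^+,Y^-$ of
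equal order and of scale $c_1sq^e$ such that
\begin{enumerate}
\item[(i)] $Y^+$ has an induced subgraph $B^+$ on whose edges the entries are
$1-\alpha$ times an $\alpha$-set,
\item[(ii)] $Y^-$ has an induced subgraph $B^-$ on whose edges the entries are
$\alpha$ times an $\alpha$-set,
\item[(iii)] all other nonzero entries of the three models are $\alpha$-sets.
\end{enumerate}
\end{corollary}

\pf Apply Lemma \ref{lem:link}(iv) once, to the colors
$1,\dots,\chi,a^+,b^+,a^-,b^-$, with $\lambda_{a^+b^+}=1-\alpha$,
$\lambda_{a^-b^-}=\alpha$, and $\lambda=1$ on all other pairs. Let $\kappa$ be the
order of the matrices obtained, let $c_1=cc_0$, and let $B^{\pm}$ be the bipartite
graph of nonzero entries of $U_{a^\pm}U_{b^\pm}^*$. Each of $B^\pm$ consists of
$\kappa/m$ disjoint copies of some $K_{m,m}$, so $\kappa/m$ copies of it partition
the edges of $K_{\kappa,\kappa}$.

Let $Y^0$ be $c$ times the lift of a $\chi$-colored $\alpha$-model of scale
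$c_0sq^e$. Define $Y^\pm$ in the same way, after recoloring the two ends of one
edge with $a^\pm$ and $b^\pm$. \epf

\section{Regular graphs with prescribed eigenvalues}

A model has zero diagonal and need not have constant row sums, whereas
$A-\alpha J$ must have diagonal $-\alpha$ and constant row sums. We will obtain
both properties from a partition into cocliques.

Call a symmetric $(0,\pm1)$-matrix with zero diagonal {\em $u$-marked} if it comes
with a nonempty family of disjoint cocliques of size $u$, the {\em marked sets},
such that the following hold.
\begin{enumerate}
\item[(M1)] The characteristic vectors of the marked sets are in the kernel. On
their orthogonal complement, the set of eigenvalues is $(u/\beta)\Theta$.
\item[(M2)] The vertices in the marked sets have degree $(u^2-u)/\beta$, and the
other vertices have degree $u^2/\beta$.
\end{enumerate}

\begin{lemma}\label{lem:marked}
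For some positive integer $\sigma$, there are a signed model of scale
$\sigma/\beta$ and a $\sigma$-marked matrix in which no two marked vertices are
adjacent.
\end{lemma}

\pf By Propositions \ref{prop:models}(i) and \ref{prop:tools}(i), there is a
signed model $Y$ of scale $j/\beta$ for some Hadamard order $j>1$. Let its
vertices be $0,1,\dots,m$, where we may assume that $m\geq2$. Put $\sigma=j^m$.
Then there is a signed model of scale $\sigma/\beta$ as well.

Let $Q$ be $j^{-1/2}$ times a Hadamard matrix of order $j$ whose first column is
all-ones. Index the coordinates of $(\mathbb{R}^j)^{\otimes m}$ by
$\{1,\dots,j\}^m$, let $o=(1,\dots,1)$, and let $P$ be the projection onto the
coordinates other than $o$. For $1\leq x\leq m$, let $Q_x$ act as $Q$ on factor
$x$, and let $\Pi_x$ be the projection onto the $j$ coordinates that agree with
$o$ outside position $x$. Put $\Pi'_x=I-\Pi_x$ and
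\[
U_0=Q^{\otimes m}\otimes I_j,\qquad
U_x=\Pi_x\otimes I_j+\Pi'_xQ_x\otimes Q\quad(1\leq x\leq m).
\]
These matrices are orthogonal, because $Q_x$ commutes with $\Pi_x$. For distinct
$x,y\geq1$ we have $P\Pi'_x=\Pi'_x$ and $\Pi_xP\Pi_y=0$, and therefore
\begin{align*}
U_0(P\otimes I)U_x^{\top}&=Q^{\otimes m}P\Pi_x\otimes I
   +Q^{\otimes m}Q_x^{\top}\Pi'_x\otimes Q^{\top},\\
U_x(P\otimes I)U_y^{\top}&=\Pi_xQ_y^{\top}\Pi'_y\otimes Q^{\top}
   +\Pi'_xQ_x\Pi_y\otimes Q+\Pi'_xQ_xQ_y^{\top}\Pi'_y\otimes I.
\end{align*}
In each line the terms have disjoint supports. The nonzero entries are
$\pm j^{-m/2}$ in the first line and $\pm j^{-1}$ in the second. To make these
equal, take $m$ further tensor factors of dimension $j^{m-2}$. Let $V_0=I$, and
for $x\geq1$ let $V_x$ act as $Q^{\otimes(m-2)}$ on the $x$th of them. Then the
matrix $S$ with blocks
\[
S_{xy}=j^{m-1}Y_{xy}\;U_x(P\otimes I)U_y^{\top}\otimes V_xV_y^{\top}
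\qquad(0\leq x,y\leq m)
\]
has entries $0,\pm1$ and zero diagonal blocks. It is the conjugate of
$j^{m-1}Y\otimes P\otimes I$ by $\diag_x(U_x\otimes V_x)$.

Consider the part of the kernel of $S$ that comes from the kernel of $P$. On its
orthogonal complement, the set of eigenvalues is $(\sigma/\beta)\Theta$. In a
block $x\geq1$, this part is spanned by the coordinate vectors with first index
$o$. The corresponding rows and columns of $S$ are zero, and we delete them. In
block $0$, it is spanned by the characteristic vectors of a partition into sets of
size $\sigma$, because column $o$ of $Q^{\otimes m}$ is constant. We mark these
sets, and (M1) follows. The diagonal blocks of $S^2$ are
$(\sigma^2/\beta)\,U_x(P\otimes I)U_x^{\top}\otimes I$, which gives (M2). \epf

Next we arrange that every vertex is marked. For this we use rank one blocks
formed from the columns of a Hadamard matrix, an idea of Kharaghani \cite{Kha}.

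\begin{lemma}\label{lem:Z}
There is a positive even integer $g_0$ such that for every Hadamard order $g$
divisible by $g_0$ there is a $\sigma g$-marked matrix $Z$ with the following
properties. All vertices are marked. The positive edges can be partitioned into
copies of $K_{g/2,g/2}$, and so can the negative edges. The order of $Z$ divides
$g^2$ times a power of $q$.
\end{lemma}

\pf Let the two matrices of Lemma \ref{lem:marked} have orders $n_0$ and $n_1$,
respectively, and let the second have $\mu$ marked vertices. Put $g_0=2n_0n_1\mu$.
The direct sum of $\mu g-n_1$ copies of the first matrix and $n_0$ copies of the
second is $\sigma$-marked. It has $n_0\mu g$ vertices, of which $n_0\mu$ are
marked. Partition it into cells of size $g$ with one marked vertex each. Pin the
marked vertices, and apply Lemma \ref{lem:spread} with $L$ a power of $q$. We
obtain a $\sigma$-marked matrix $S$ of order $n_0\mu gL$ with no edges within a
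level and at most one edge between any two cells. Each marked set lies on one
level.

List the marked vertex of each cell first, and let $H$ be a Hadamard matrix of
order $g$ whose first column is all-ones. Put
$Z=(I\otimes H)S(I\otimes H)^{\top}$, which is similar to $gS$. The matrix
$I\otimes H$ maps the characteristic vector of a marked set to that of a union of
$\sigma$ cells on one level. These unions are cocliques that partition the
vertices, and they satisfy (M1) with $u=\sigma g$.

Each nonzero block of $Z$ has the form $\pm yz^{\top}$, where $y$ and $z$ are
columns of $H$. Every column can be split into two constant halves, so the block
splits into four copies of $K_{g/2,g/2}$ of constant sign. Finally, each degree in
$Z$ is $g$ times the sum of the degrees in a cell of $S$, that is,
$g(g\sigma^2-\sigma)/\beta=(u^2-u)/\beta$. \epf

The following lemma is the Wallis--Fon-Der-Flaass construction, in the form that
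we need. We write $\nu_d=(q^d-1)/(q-1)$. Note that every integer coprime to $p$
divides $\nu_d$ for infinitely many $d$.

\begin{lemma}\label{lem:WF}
Let $R$ be a real symmetric $n\times n$ matrix. Let $Y$ be a Hermitian matrix over
$\RR$ whose vertices are partitioned into $n$ cells of size $\nu_d$, with zero
diagonal blocks and at most one edge between any two cells. Label the vertices of
each cell by pairwise nonproportional nonzero linear forms on $F^d$.

If vertex $\pi$ of cell $i$ is adjacent to vertex $\pi'$ of cell $j$, let $f_{ij}$
be the function on $F$ that represents the entry of $Y$ on this edge and whose
values sum to $R_{ij}$. If there is no such edge, let $f_{ij}$ be the constant
$R_{ij}/q$, and let $\pi,\pi'$ be arbitrary. Define
\[
M_{(i,x),(j,y)}=f_{ij}\big(\pi(x)-\pi'(y)\big)\qquad(x,y\in F^d).
\]
Then $M$ is symmetric, and its eigenvalues are $q^{d-1}$ times those of $R$ and
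those of $Y$. On vectors that depend only on $i$, it acts as $q^{d-1}R$.
\end{lemma}

\pf Symmetry follows from $f_{ji}=f_{ij}^*$. For a nontrivial character $\psi$ and
a label $\pi$, let $z_{\psi,\pi}$ be the vector with entries
$\overline{\psi(\pi(x))}$, $x\in F^d$. Together with the all-ones vector, these
are all the characters of $F^d$, so they form an orthogonal basis with squared
norms $q^d$. By Fourier inversion, the $(i,j)$-block of $M$ equals
\[
\frac1qR_{ij}J+\frac1q\sum_{\psi\neq1}\psi(f_{ij})\,z_{\psi,\pi}z_{\psi,\pi'}^*.
\]
So in this basis $M$ is $q^{d-1}$ times the direct sum of $R$ and the matrices
$\psi(Y)$. \epf

We will apply this lemma twice. The first application gives a matrix with all the
desired properties, except that some of its entries are zero. The second fills in
these zeros.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1$ be a rational number whose denominator is a power of an odd
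prime. Let $\Theta$ be the set of eigenvalues of a rational symmetric $N\times N$
matrix $X$ with $\tr X=0$ and $\tr X^2=N\alpha(1-\alpha)$. Then for infinitely
many integers $w$ there is a connected regular graph on $w^2$ vertices, with
valency $\alpha w(w-1)$, whose set of nontrivial eigenvalues is
$w(\Theta\cup\{-\alpha\})$.
\end{theorem}

\pf Choose a Hadamard order $g_1$ that is divisible by $g_0$ and $2\kappa$, and
such that $s=4q\sigma g_1/c_1$ is an integer. Put $g=4g_1q^{4e}$ and $u=\sigma g$.
Then $g$ is a Hadamard order by Proposition \ref{prop:tools}(i), and
$qu=c_1sq^{4e}$. Fix $e$ so large that Corollary \ref{cor:light} applies to all
scales $q^iu$ with $i\geq1$. Let $Y^0,Y^+,Y^-$ be its models of scale $qu$, and
let $n_2$ be their order. Let $Z$ be the $u$-marked matrix of Lemma \ref{lem:Z}.
After replacing $Z$ by a direct sum of $q^i$ copies, we may assume that its order
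is divisible by the $p$-part of $n_2$.

{\em First application.} Since $\kappa$ divides $g/2$, we can partition the
positive edges of $Z$ into copies of $B^+$ and the negative edges into copies of
$B^-$. For each copy of $B^\pm$, take a separate copy of $Y^\pm$. Create one cell
for each vertex of $Z$, put the vertices of each subgraph $B^\pm$ of $Y^\pm$ into
the corresponding cells, and pin them. Choose $d$ such that $\nu_d$ exceeds the
total order of all these models and is divisible by the part of $n_2$ coprime to
$p$. The number of cells times $\nu_d$ is then a multiple of $n_2$. So after
adding copies of $Y^0$, we can distribute the unpinned vertices in such a way that
every cell has size $\nu_d$.

The pinned vertices of any one model lie in different cells. We may thus apply
Lemma \ref{lem:spread}, with $L$ a power of $q$, to the direct sum of all the
models. Call the result $Y$. The edges of $Y$ within one level correspond
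bijectively to the edges of $Z$, so $Y$ satisfies the assumptions of Lemma
\ref{lem:WF}. Let $D$ be the $(0,1)$-matrix, with diagonal $1$, that indicates
whether two vertices of $Z$ lie in the same marked set, and put
\[
R=I_L\otimes(q\beta Z-q\alpha D).
\]
By (M1), this matrix has row sums $-q\alpha u$ and set of eigenvalues
$qu(\Theta\cup\{-\alpha\})$. With $T$ denoting an $\alpha$-set, the nonzero
functions $f_{ij}$ in Lemma \ref{lem:WF} are
\[
f_{ij}=\begin{cases}
-\alpha & \text{on one level, where $D$ has entry $1$,}\\
(1-\alpha)1_T & \text{on one level, where $Z$ has entry $1$,}\\
\alpha(1_T-1) & \text{on one level, where $Z$ has entry $-1$,}\\
1_T-\alpha & \text{between different levels, where $Y$ has an edge.}
\end{cases}
\]
Put $u_1=q^du$. We obtain a symmetric matrix $M_1$ with entries in
$\{0,1-\alpha,-\alpha\}$, diagonal $-\alpha$, row sums $-\alpha u_1$, and set of
eigenvalues $u_1(\Theta\cup\{-\alpha\})$. Its order divides $u_1^2$ times a power
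of $q$.

Let us count the nonzero entries in a row of $M_1$. The row sums of $Z$ are zero,
so by (M2) each of its vertices is on $\delta=(u^2-u)/(2\beta)$ edges of either
sign. Let $t$ be the number of edges of $Y$ from a given cell to other levels.
Summing \eqref{eq:degree} over this cell gives
$t+(1-\alpha)^2\delta+\alpha^2\delta=(q^d-1)u^2$. The number that we want is
therefore
\[
q^d\big(u+\alpha\delta+(1-\alpha)\delta+t\big)
=q^d\big(u+2\beta\delta+(q^d-1)u^2\big)=u_1^2.
\]

{\em Second application.} Take an $\alpha$-model of scale $qu_1$, say of order
$n_3$. By \eqref{eq:degree}, its graph $G$ is regular with valency
$\rho=(q-1)u_1^2$. For large $d'$, the number $n=u_1^2q^{d'}$ is a proper multiple
of the order of $M_1$. Let $R'$ be the $n\times n$ direct sum of copies of $qM_1$,
and let $\Delta$ be the graph formed by its zero entries. Then $\Delta$ is regular
with valency $n-u_1^2=\rho\nu_{d'}$. Its number of edges is divisible by that of
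$G$ whenever $n_3$ divides $n\nu_{d'}$, which happens for infinitely many $d'$.
For all large such $d'$, Proposition \ref{prop:tools}(iii) partitions the edges of
$\Delta$ into copies of $G$. Every vertex lies in exactly $\nu_{d'}$ of them.

Let $Y'$ be the direct sum of one copy of the $\alpha$-model for each copy of $G$,
with the cells given by the vertices of $\Delta$. Apply Lemma \ref{lem:WF} to $R'$
and $Y'$. Now $f_{ij}=1_T-\alpha$ on the edges of $\Delta$, and elsewhere $f_{ij}$
is the constant $1-\alpha$ or $-\alpha$. So the resulting matrix $M$ has entries
$1-\alpha$ and $-\alpha$ only, and its diagonal is $-\alpha$. With $w=u_1q^{d'}$,
it has order $w^2$, row sums $-\alpha w$, and set of eigenvalues
$w(\Theta\cup\{-\alpha\})$. The eigenvalue $-\alpha w$ is not simple, because $R'$
has more than one summand.

Thus $M+\alpha J$ is the adjacency matrix of a regular graph with valency
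$\alpha w(w-1)$, and its set of eigenvalues on the orthogonal complement of the
all-ones vector is $w(\Theta\cup\{-\alpha\})$. For large $w$ these are smaller
than the valency, so the graph is connected. \epf

For rational eigenvalues we are free to choose the multiplicities, and the
condition on $\alpha$ disappears.

\begin{corollary}\label{cor:rational}
Let $\Lambda$ be a finite set of at least three rational numbers that contains a
positive and a negative number. Then there are infinitely many connected regular
graphs whose set of nontrivial eigenvalues is a positive multiple of $\Lambda$.
\end{corollary}

\pf The probability distributions with support $\Lambda$ and mean zero form a
nonempty open subset of a rational affine space. The variance is a rational affine
function on this space, and it is not constant because $|\Lambda|\geq3$. So all
rational numbers in some open interval occur as variances of such distributions
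with rational weights. Fix a negative $r\in\Lambda$. We can then choose the
variance to be $r^2(1-\alpha)/\alpha$, where $0<\alpha<1$ and the denominator of
$\alpha$ is a power of $3$. Apply Theorem \ref{thm:main} to $\alpha/|r|$ times a
diagonal matrix whose entries have this distribution. \epf

\section{Walks of length five}

Suppose that the nontrivial eigenvalues are proportional to $-z$ and the two roots
$\theta_\pm$ of $x^2-x+b$. Then
\[
h_3(-z,\theta_+,\theta_-)=(1-z)(1+z^2)-(2-z)b,
\]
so \eqref{eq:h} holds for $\ell=5$ if we take
\begin{equation}\label{eq:b}
b=\frac{(1-z)(1+z^2)}{2-z},\qquad
\theta_\pm=\tfrac12\big(1\pm\sqrt{1-4b}\,\big).
\end{equation}
Up to scaling, this is the parametrization in \cite{BU}. We can now show that it
leads to graphs.

\begin{theorem}\label{thm:five}
Let $1<z<2$ be rational, let $\theta_\pm$ be as in \eqref{eq:b}, and suppose that
the denominator of $\alpha=\frac15(2-z)(2z+1)$ is a power of an odd prime. Then
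for infinitely many $w$ there is a connected regular graph on $w^2$ vertices with
the four distinct eigenvalues
\[
\alpha w(w-1),\qquad \alpha w\theta_+/z,\qquad \alpha w\theta_-/z,\qquad -\alpha w.
\]
These graphs are strongly $\ell$-walk-regular for $\ell=5$ and for no other
$\ell>1$. The condition on $\alpha$ holds for $z=3/2$, and for every $z$ whose
denominator is a power of $5$.
\end{theorem}

\pf We have $0<\alpha<1$ and $b<0$, so $\theta_+>0>\theta_-$. Moreover
$\theta_-\neq-z$, because $(2-z)(z^2+z+b)=-2z^3+2z^2+z+1$, and this polynomial has
no rational root greater than $1$.

Write $1-4b$ as a sum of squares of rational numbers $x_1,\dots,x_n$. The rational
symmetric matrix $\frac12(I+W(x_1,\dots,x_n))$ has eigenvalues $\theta_+$ and
$\theta_-$ with equal multiplicities. Take a direct sum of copies of this matrix
and of the $1\times1$ matrix with entry $-z$, such that the multiplicities of
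$-z,\theta_+,\theta_-$ are in the ratio $1:z:z$. Its trace is zero, and the mean
of its squared eigenvalues is
\[
\frac{z^2+z(1-2b)}{2z+1}=z^2\,\frac{2z^2-3z+3}{(2-z)(2z+1)}
=z^2\,\frac{1-\alpha}{\alpha}.
\]
So Theorem \ref{thm:main} applies to $\alpha/z$ times this matrix, and gives the
graphs. Their nontrivial eigenvalues are nonzero and satisfy \eqref{eq:h} for
$\ell=5$, so Proposition \ref{prop:DO} completes the proof. \epf

For $z=3/2$ we get $\alpha=2/5$ and $\theta_\pm=\frac12(1\pm\sqrt{14})$. The sum
$4w/15$ of the two irrational eigenvalues is an integer, so $w=15t$ for an integer
$t$, and we obtain \eqref{eq:example}. The factorization behind this family, which
appears in \cite{BU} with $-x$ in place of $x$, is
\[
x^5-341x-780=(x+3)(x^2-2x-13)(x^2-x+20).
\]
We do not know whether the condition on $\alpha$ in Theorem \ref{thm:five} can be
dropped.

\section{Longer walks}\label{sec:long}

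For graphs with integer eigenvalues, \eqref{eq:h} turns out to be the only
obstruction.

\begin{proposition}\label{prop:integral}
Let $\ell\geq3$ be odd. There is a graph with integer eigenvalues that is strongly
$\ell$-walk-regular for this $\ell$ only if and only if $h_{\ell-2}$ has a zero
consisting of three distinct nonzero rational numbers.
\end{proposition}

\pf By the classification in \cite{DO}, such a graph is connected and regular with
four eigenvalues, so it satisfies \eqref{eq:h}. If some $\theta_i$ were zero, then
\eqref{eq:h} would force the other two to be opposite, and the graph would be
strongly $\ell$-walk-regular for all odd $\ell$. Conversely, the numbers in such a
zero cannot all have the same sign, so we can apply Corollary \ref{cor:rational}
and Proposition \ref{prop:DO}. \epf

At the other extreme, the $\theta_i$ might be the roots of an irreducible cubic.
Equation \eqref{eq:h} does have such solutions; for $\ell=7$, the trinomials
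$x^7+ex+f$ with a rational cubic factor include a one-parameter family \cite{BU}.
However, none of these solutions belongs to a graph. The first step in the proof,
that the valency would be $(v-1)/3$ or $2(v-1)/3$, is due to Van Dam \cite{vD}.

\begin{proposition}\label{prop:cubic}
Let $\G$ be a connected regular graph with four distinct eigenvalues that is
strongly $\ell$-walk-regular for some $\ell>1$. Then at least one of its
nontrivial eigenvalues is an integer.
\end{proposition}

\pf Let $\G$ have $v$ vertices, valency $k$, and adjacency matrix $A$. The Hoffman
polynomial $P(x)=\prod_i(x-\theta_i)$ has integer coefficients, and
$P(A)=\frac{P(k)}vJ$, so $v$ divides $P(k)$. Suppose that $P$ has no integer root.
Then it is irreducible, and the $\theta_i$ have a common multiplicity $m$. Thus
$v=3m+1$, and $\tr A=0$ gives $k=\varepsilon m$ with
$\varepsilon=-\sum\theta_i$. Since $0<k<v-1$, we have $\varepsilon\in\{1,2\}$.
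From $\tr A^2=vk$ we get $\sum\theta_i^2=2m+\varepsilon$.

Put $\xi_i=3\theta_i+\varepsilon$, so that $\sum\xi_i=0$ and $\sum\xi_i^2=6v$.
Then
\[
27P(k)=\prod_i(\varepsilon v-\xi_i)
=\varepsilon^3v^3-3\varepsilon v^2-\xi_1\xi_2\xi_3.
\]
Hence the $\xi_i$ are the roots of $x^3-3vx-v\tau$ for an integer $\tau$, and
\begin{equation}\label{eq:tau}
\tau\equiv\varepsilon^3v^2-3\varepsilon v \pmod{27},\qquad \tau^2<4v,
\end{equation}
where the inequality holds because the roots are real and distinct. The integers
$a_i=h_i(\xi_1,\xi_2,\xi_3)$ satisfy $a_0=1$, $a_1=0$, $a_2=3v$, and
$a_i=3va_{i-2}+v\tau a_{i-3}$ for $i\geq3$. So $a_3=v\tau$, and
$v^{\lceil i/3\rceil}$ divides $a_i$ for all $i$.

By \eqref{eq:h}, the second divided difference of $(x-\varepsilon)^\ell$ at
$\xi_1,\xi_2,\xi_3$ vanishes. That is,
$\sum_i\binom{\ell}{i+2}(-\varepsilon)^{\ell-2-i}a_i=0$. Dividing by the term with
$i=0$, we find that
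\[
1+\sum_{i=2}^{\ell-2}\binom{\ell-2}{i}b_i=0,\quad\text{where }
b_i=\frac{2a_i}{(i+1)(i+2)(-\varepsilon)^i}.
\]
In particular, there is no prime at which all $b_i$ with $i\geq2$ have positive
valuation.

Write $t=\lceil i/3\rceil$. A prime power that divides $(i+1)(i+2)$ is at most
$i+2\leq3t+2$. For a prime $p\geq5$ we have $i+2<p^t$, unless $p=5$ and $i=3$.
Therefore $v$ has no prime divisor $p\geq7$, and $25$ does not divide $v\tau$.
Also $32$ does not divide $v$, for otherwise $2a_i/\varepsilon^i$ would be
divisible by $2^{2t+1}>3t+2$. So $v$ divides $80$, which leaves $v=4,10,16,40$.
For these values, \eqref{eq:tau} gives
$\tau\equiv\pm4,\pm11,\pm8,\pm5\pmod{27}$, respectively. The inequality in
\eqref{eq:tau} then forces $v=40$ and $\tau=\pm5$. But now $25$ divides $v\tau$, a
contradiction. \epf

We can now show that Theorem \ref{thm:five} has no analogue for longer walks.

\begin{theorem}\label{thm:ratios}
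Let $\ell>1$. The connected regular strongly $\ell$-walk-regular graphs with four
distinct eigenvalues have infinitely many different ratios
$(\theta_1:\theta_2:\theta_3)$ if and only if $\ell=3$ or $\ell=5$.
\end{theorem}

\pf For $\ell=3$, infinitely many ratios occur among the examples in \cite{DO}
(or by Corollary \ref{cor:rational}). For $\ell=5$ we use Theorem \ref{thm:five}.
There $-z$ is one nontrivial eigenvalue divided by the sum of the other two, so
each ratio comes from at most three values of $z$. For even $\ell$ there are no
such graphs. So let $\ell\geq7$ be odd, put $n=\ell-2$, and let $\mathcal{C}$ be
the projective plane curve $h_n(x,y,z)=0$.

We first check that $\mathcal{C}$ is smooth. At a point of $\mathcal{C}$, division
of $t^\ell$ by $(t-x)(t-y)(t-z)$ leaves a remainder of degree at most one, so that
\[
f(t):=t^\ell+at+b=(t-x)(t-y)(t-z)Q(t)
\]
for some $a$ and $b$, not both zero. Here $Q(t)$ is the sum of all monomials of
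degree $n-1$ in $t,x,y,z$, and so $Q(x),Q(y),Q(z)$ are the partial derivatives of
$h_n$. At a singular point, $f$ would thus have a triple root or three distinct
double roots. A triple root is a root of $f''$, so it is $0$, and then $a=b=0$.
Double roots are roots of $\ell f-tf'=(\ell-1)at+\ell b$, so three of them also
force $a=b=0$. Hence $\mathcal{C}$ is smooth, and it has genus $(n-1)(n-2)/2$.

The involution that interchanges $y$ and $z$ fixes at most $n+1$ points of
$\mathcal{C}$, namely those on the line $y=z$ and the point $(0:1:-1)$. By the
Riemann--Hurwitz formula, the genus $g$ of the quotient curve satisfies
$n(n-3)\leq4g-4+n+1$, and so $g\geq(n-1)(n-3)/4\geq2$. By Faltings' theorem
\cite{Faltings}, a curve of genus at least two over $\mathbb{Q}$ has finitely many
rational points. By Proposition \ref{prop:cubic}, the nontrivial eigenvalues of a
graph under consideration can be named $x,y,z$ in such a way that $x$, $y+z$, and
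$yz$ are integers. So they map to a rational point of the quotient, which leaves
finitely many ratios. \epf

We have not been able to decide whether $3$ and $5$ are the only lengths that
occur on their own. By Proposition \ref{prop:integral}, a proof of this would have
to exclude all solutions of \eqref{eq:h} in distinct nonzero rational numbers for
odd $\ell\geq9$, as conjectured in \cite{KKSSW}. For $\ell=7$, Proposition
\ref{prop:cubic} and \cite{KKSSW} leave only the case of one integer and two
conjugate quadratic eigenvalues. This case corresponds to rational points on the
genus two curve
\[
y^2=4x^6-8x^5+9x^4-4x^3-6x^2+12x-3.
\]
Bremner and Ulas \cite{BU} give a list of points that they believe to be complete.
In the four nontrivial factorizations that arise from it, the quadratic factor has
no real roots. So if their list is complete, then no graph is strongly
$\ell$-walk-regular for $\ell=7$ only.

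\begin{thebibliography}{99}

\bibitem{BKLO} B. Barber, D. K\"uhn, A. Lo, and D. Osthus, Edge-decompositions of
graphs with high minimum degree, {\em Adv. Math.} 288 (2016), 337--385.

\bibitem{BT} B. Bollob\'as and A. Thomason, Graphs which contain all small graphs,
{\em European J. Combin.} 2 (1981), 13--15.

\bibitem{BU} A. Bremner and M. Ulas, On the reducibility type of trinomials, {\em
Acta Arith.} 153 (2012), 349--372; arXiv:1112.4267.

\bibitem{vD} E.R. van Dam, Regular graphs with four eigenvalues, {\em Linear
Algebra Appl.} 226--228 (1995), 139--162.

\bibitem{DO} E.R. van Dam and G.R. Omidi, Strongly walk-regular graphs, {\em J.
Combin. Theory Ser. A} 120 (2013), 803--810.

\bibitem{Faltings} G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten
\"uber Zahlk\"orpern, {\em Invent. Math.} 73 (1983), 349--366.

\bibitem{FDF} D.G. Fon-Der-Flaass, New prolific constructions of strongly regular
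graphs, {\em Adv. Geom.} 2 (2002), 301--306.

\bibitem{Huang} H. Huang, Induced subgraphs of hypercubes and a proof of the
Sensitivity Conjecture, {\em Ann. of Math.} 190 (2019), 949--955.

\bibitem{Kab} V.V. Kabanov, New versions of the Wallis--Fon-Der-Flaass
construction to create divisible design graphs, {\em Discrete Math.} 345 (2022),
113054.

\bibitem{Kha} H. Kharaghani, New class of weighing matrices, {\em Ars Combin.} 19
(1985), 69--72.

\bibitem{KKSSW} M. Kiermaier, S. Kurz, P. Sol\'e, M. Stoll, and A. Wassermann, On
strongly walk regular graphs, triple sum sets and their codes, {\em Des. Codes
Cryptogr.} 91 (2023), 645--675; arXiv:2012.06160.

\bibitem{LD} W. de Launey and J.E. Dawson, An asymptotic result on the existence
of generalised Hadamard matrices, {\em J. Combin. Theory Ser. A} 65 (1994),
158--163.

\bibitem{Muz} M. Muzychuk, A generalization of Wallis--Fon-Der-Flaass construction
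of strongly regular graphs, {\em J. Algebraic Combin.} 25 (2007), 169--187.

\bibitem{MX} M. Muzychuk and Q. Xiang, Symmetric Bush-type Hadamard matrices of
order $4m^4$ exist for all odd $m$, {\em Proc. Amer. Math. Soc.} 134 (2006),
2197--2204.

\bibitem{Salez} J. Salez, Every totally real algebraic integer is a tree
eigenvalue, {\em J. Combin. Theory Ser. B} 111 (2015), 249--256.

\bibitem{Seberry} J. Seberry Wallis, On the existence of Hadamard matrices, {\em
J. Combin. Theory Ser. A} 21 (1976), 188--195.

\bibitem{SS} M. Shi and P. Sol\'e, Three-weight codes, triple sum sets, and
strongly walk regular graphs, {\em Des. Codes Cryptogr.} 87 (2019), 2395--2404.

\bibitem{Wallis} W.D. Wallis, Construction of strongly regular graphs using affine
designs, {\em Bull. Austral. Math. Soc.} 4 (1971), 41--49.

\end{thebibliography}

\end{document}
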